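# A Torelli theorem for Yau algebras, and the reconstruction of finite-dimensional algebras from their derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every weighted homogeneous isolated hypersurface singularity of multiplicity at least 8 is determined, up to adding squares, by its Yau algebra, among all isolated hypersurface singularities. The bound 8 is sharp. This follows from a reconstruction theorem for graded finite-dimensional algebras without relations of low degree. It applies in particular to Gorenstein, level and monomial algebras, and it uses only the abstract Lie algebra of the automorphism group.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic 0. A *local algebra* means a finite-dimensional commutative local $k$-algebra $R$. We write $\mathfrak m_R$ for its maximal ideal, $V_R=\mathfrak m_R/\mathfrak m_R^2$, and $\operatorname{soc}R=\operatorname{Ann}(\mathfrak m_R)$. The Lie algebra of $\operatorname{Aut}R$ is $\operatorname{Der}R$, and every derivation preserves $\mathfrak m_R$. We ask when $\operatorname{Aut}^0R$, or merely $\operatorname{Der}R$, determines $R$.

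### Known results

Díaz and Lucchini Arteche [DL] show that a monomial local algebra is determined by $\operatorname{Aut}^0$ among local algebras of the same embedding dimension. They ask whether this restriction can be removed. Their method needs a torus of rank equal to the embedding dimension, so it does not reach algebras with continuous moduli.

In singularity theory the question is the Torelli problem for Yau algebras. By the Mather–Yau theorem [MY], two isolated hypersurface singularities in the same number of variables are contact equivalent if and only if their moduli algebras
$$T(f)=\mathbb C\{x_1,\dots,x_n\}/(f,\partial_1f,\dots,\partial_nf)$$
are isomorphic. The *Yau algebra* is $L(f)=\operatorname{Der}T(f)$, and the problem is whether $L(f)$ already determines the singularity.

- Seeley and Yau [SY] proved this within the simple elliptic families $\tilde E_7$ and $\tilde E_8$. It fails for $\tilde E_6$; see [HYZ] for this and for recent variants.
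- Elashvili and Khimshiashvili [EK] proved it for simple singularities, except for the pair $A_6,D_5$.
- Khimshiashvili [K] proved it for binomials in two variables with Milnor number at least 7, and for some other special classes.

To my knowledge, the previous positive results all concern explicit families of this kind.

### New results

**Theorem A.** *Let $f\in\mathbb C[x_1,\dots,x_n]$ be weighted homogeneous with positive weights, with an isolated singularity of multiplicity at least $8$ at the origin. Let $g\in\mathbb C\{x_1,\dots,x_N\}$ define any isolated hypersurface singularity. If $L(f)\cong L(g)$ as Lie algebras, then $N\ge n$ and $g$ is contact equivalent to $f+x_{n+1}^2+\dots+x_N^2$. The statement is false with $7$ in place of $8$.*

In particular, every smooth projective hypersurface of degree at least 8 is determined up to projective equivalence by the Lie algebra of derivations of its Jacobian ring.

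Now let $S=k[x_1,\dots,x_n]$, $n\ge1$, be graded by integer weights $0<w_1\le\dots\le w_n=W$, and put $\mathfrak m=(x_1,\dots,x_n)$. Let $I$ be a homogeneous ideal of finite colength such that
$$I_j=0\quad\text{for all } j\le 6W. \tag{H}$$
This implies $I\subset\mathfrak m^7$, and is equivalent to it for the standard grading. A graded local algebra is *level* if its socle lies in a single degree. A local algebra has *order at least $c$* if, in a minimal presentation, all relations vanish to order at least $c$.

**Theorem B.** *Let $A=S/I$ satisfy (H), and let $B$ be a local algebra with $\operatorname{Der}B\cong\operatorname{Der}A$ as Lie algebras. Suppose that*

*(i) $B$ has order at least $6$, or*

*(ii) $A$ and $B$ are Gorenstein.*

*Then $A/\operatorname{soc}A\cong B/\operatorname{soc}B$ and $\dim A=\dim B$. If moreover $A$ is level (for instance Gorenstein) or monomial, then $A\cong B$.*

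No grading on $B$ and no condition on its embedding dimension are assumed. The theorem applies in particular when $\operatorname{Aut}^0A\cong\operatorname{Aut}^0B$. It thus gives a positive answer to the question of [DL] for algebras of high order. Without any such condition the answer is negative (§7).

I do not treat non-quasi-homogeneous $f$. The example showing that 8 is sharp has $n=1$, so a smaller bound may hold for $n\geq 2$. I also do not know whether the alternative (i)/(ii) can be dropped.

### Method

The Lie algebra $\operatorname{Der}A=\operatorname{Der}B$ is a module over both $A$ and $B$. We show that the multiples of the Euler derivation are the same for the two structures. The tools are universal identities satisfied by these multiples, derived in one structure and read in the other.

Recovering multiplication from iterated brackets is a classical idea for vector fields [G]. Identity (4) below is in the spirit of the operators annihilating tensor modules in [BF]. For graded domains, [E] shows that the Lie algebra of multiples of the Euler derivation determines the ring. Here the main difficulty is to recognize that subalgebra inside the abstract Lie algebra of all derivations.

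## 2. Universal identities

Let $R$ be a commutative $k$-algebra with a diagonalizable derivation $E$. An element or derivation is *homogeneous* if it is an eigenvector of $E$ or $\operatorname{ad}E$, and its *degree* is the eigenvalue. Let $a,b\in R$ and $Z\in\operatorname{Der}R$ have degrees $\alpha,\beta,w$. Then
$$[aE,Z]=w\,aZ-Z(a)E,\qquad [aE,bE]=(\beta-\alpha)\,abE, \tag{1}$$
and therefore
$$[aE,[bE,Z]]=w(w+\beta)\,abZ-w\,bZ(a)E-(w+\beta-\alpha)\,aZ(b)E. \tag{2}$$

Put $X_j=\operatorname{ad}(b^jE)$, $P_l=b^lZ$ and $Q_l=b^{l-1}Z(b)E$. By (1),
$$X_jP_l=(w+l\beta)P_{j+l}-jQ_{j+l},\qquad X_jQ_l=(w+(l-j)\beta)Q_{j+l}.$$
Hence $X_jZ=wP_j-jQ_j$ and
$$\begin{aligned}
X_1^2Z&=w(w+\beta)P_2-2wQ_2,\\
X_2X_1Z&=w(w+\beta)P_3-(3w-\beta)Q_3,\\
X_1^3Z&=w(w+\beta)\big((w+2\beta)P_3-3Q_3\big).
\end{aligned}$$
It follows that
$$w\beta\, b^2Z=X_1^2Z-wX_2Z,\qquad 2bZ(b)E=w\,b^2Z-X_2Z, \tag{3}$$
$$\big(2X_1^3-3(w+\beta)X_2X_1+(w^2-\beta^2)X_3\big)Z=0. \tag{4}$$

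In a weighted polynomial ring $S$ with Euler derivation $E$, identity (4) characterizes the multiples of $E$. Let $K$ be the fraction field of $S$. We will use that a derivation of $S$ which preserves $\mathfrak m$ and lies in $KE$ lies in $SE$. This is clear for $n=1$. For $n\ge2$, it holds because $hx_1,hx_2\in S$ implies $h\in S$.

**Lemma 1.** *Let $X,Y\in\operatorname{Der}S$ have degrees $\beta\ne0$ and $2\beta$, and let $U=[X,Y]/\beta$. For $c\in S$ homogeneous of degree $w$, put*
$$\rho(c)=\big(2\operatorname{ad}_X^3-3(w+\beta)\operatorname{ad}_Y\operatorname{ad}_X+(w^2-\beta^2)\operatorname{ad}_U\big)(cE).$$

*(a) If $x$ is a variable and $\rho(x^2)(x)=0$, then $x$ divides $X(x)$.*

*(b) Suppose $\beta\le W$ and $\rho(c)=0$ whenever $w\le2W$. Then $X=hE$ with $h\in S_\beta$. If $h\neq0$, then $Y=h^2E$.*

*Proof.* We have
$$\begin{aligned}
\operatorname{ad}_X^3(cE)&=X^3(c)E-3\beta X^2(c)X,\\
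\operatorname{ad}_Y\operatorname{ad}_X(cE)&=YX(c)E-2\beta X(c)Y-\beta Y(c)X+\beta^2cU,\\
\operatorname{ad}_U(cE)&=U(c)E-3\beta cU.
\end{aligned}$$
So $\rho(c)\equiv-3\beta D(c)$ modulo $SE$, where
$$D(c)=2X^2(c)X-(w+\beta)F(c)+w(w+\beta)cU,\qquad F(c)=2X(c)Y+Y(c)X.$$

(a) Modulo $x$, this gives $\rho(x^2)(x)\equiv-12\beta X(x)^3$.

(b) For variables $c,c'$, the derivation $D(cc')-cD(c')-c'D(c)$ lies in $SE$. It equals
$$4X(c)X(c')X-E(c)F(c')-E(c')F(c)+2E(c)E(c')U.$$
Let $\xi(Z)=\sum\xi_iZ(x_i)$, with $\xi_i\in K$, be a linear form such that $\xi(E)=0$. Take $(c,c')=(x_i,x_j)$, multiply by $\xi_i\xi_j$, sum, and apply $\xi$. The result is $4\xi(X)^3=0$. Thus $X\in KE$. By (a), $X$ preserves $\mathfrak m$, so $X=hE$ with $h\in S_\beta$.

Suppose $h\ne0$, so that $\beta>0$. By (4), $\rho$ vanishes when $Y$ is replaced by $h^2E$. Put $Y'=Y-h^2E$ and $U'=[hE,Y']/\beta=2hY'-Y'(h)E/\beta$. Then
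$$\rho(c)=(w^2-\beta^2)\big([U',cE]-3[Y',hcE]\big)=(\beta^2-w^2)\Big(hY'(c)+\frac w\beta\, cY'(h)\Big)E.$$
Taking $c=h^2$ gives $Y'(h)=0$. Taking $c=x_i$ or $c=x_i^2$, whichever has degree different from $\beta$, then gives $Y'(x_i)=0$. ∎

## 3. Transferring the grading

In this section $A=S/I$ satisfies (H), and $B$ is **any** local algebra with $\operatorname{Der}B\cong\operatorname{Der}A$. We identify the two Lie algebras and call them $\mathfrak g$. The $A$-module structure is written $aZ$, and the $B$-module structure $b*Z$. Let $E=\sum w_ix_i\partial_i$. It defines a grading $\mathfrak g=\bigoplus_{w\in\mathbb Z}\mathfrak g_w$.

Homogeneous derivations of $A$ lift to homogeneous derivations of $S$. By (H), a derivation of $S$ of degree at most $5W$ that induces $0$ on $A$ is zero. So **homogeneous identities of degree at most $5W$ in $\operatorname{Der}A$ hold for the lifts in $\operatorname{Der}S$.** We use this freely.

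The centre of $\mathfrak g$ is zero. Indeed, a central $Z$ has degree 0 and satisfies $Z(x_i)E=[Z,x_iE]=0$ for all $i$. The Jordan components of $E$ acting on $B$ are derivations. The nilpotent one is central, because $\operatorname{ad}E$ is diagonalizable. Hence $E$ is diagonalizable on $B$, and (1)–(4) apply to $B$.

**Lemma 2.** *Let $b\in\mathfrak m_B$ be homogeneous of integer degree $\beta\le W$. Then $b*E=hE$ and $b^2*E=h^2E$ for some $h\in S_\beta$. If $\beta\le0$, then $h=0$.*

*Proof.* Lift $X=b*E$ and $Y=b^2*E$ to $S$. If $\beta\ne0$, identity (4) for $B$ gives $\rho(c)=0$ for $\deg c\le2W$, since $\rho(c)$ has degree at most $5W$. Lemma 1(b) applies. When $h=0$, we have $b^2*E=b*(b*E)=0$.

Let $\beta=0$. Applying (3) for $B$ to $Z=cE$ gives $X^2(c)=wY(c)$ for $c$ of degree $w\le2W$. For variables $c,c'$ it follows that
$$2X(c)X(c')=E(c)Y(c')+E(c')Y(c).$$
As in Lemma 1, this gives $X=hE$, now with $h\in S_0=k$. Since $(b-h)*E=0$, the element $b-h$ is not a unit. So $h=0$. ∎

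For a local algebra $R$ put
$$\mathfrak p_R=\{Z\in\operatorname{Der}R: Z(R)\subset\operatorname{soc}R\}=\operatorname{Hom}(V_R,\operatorname{soc}R).$$
This is an ideal of $\operatorname{Der}R$.

**Proposition 3.** *We have $\operatorname{soc}B\subset\mathfrak m_B^2$ and $\mathfrak p_B\cap\mathfrak g_0=0$. All eigenvalues of $E$ on $\mathfrak m_B$ are positive integers.*

*Proof.* Suppose $z\in\operatorname{soc}B\setminus\mathfrak m_B^2$ is homogeneous. Let $\Pi$ be the projection onto $kz$ along a graded complement containing $k+\mathfrak m_B^2$. It is a nonzero derivation of degree 0, and $\operatorname{ad}\Pi$ is diagonalizable with eigenvalues in $\{0,\pm1\}$. Now view $\Pi$ as a derivation of $A$. Since $[\Pi,cE]=\Pi(c)E$, it is diagonalizable on $S_{\le2W}$ with eigenvalues in $\{0,\pm1\}$. Some nonzero $h$ of degree at most $W$ has eigenvalue $\pm1$. Then $h^2$ has eigenvalue $\pm2$, a contradiction.

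So $\operatorname{soc}B\subset\mathfrak m_B^2$, and the ideal $\mathfrak p_B$ is abelian. Suppose $0\ne Z\in\mathfrak p_B\cap\mathfrak g_0$, and choose $i$ with $h=Z(x_i)\ne0$. Then $\mathfrak p_B$ contains $hE=[Z,x_iE]$. Bracketing with $h^2E$ shows that it contains $h^3E$. But $[hE,h^3E]\neq0$, a contradiction.

Let $N\subset\mathfrak m_B$ be the sum of the eigenspaces whose eigenvalue is not a positive integer. By Lemma 2, and since $\mathfrak g$ is $\mathbb Z$-graded, $N*E=0$. So $N$ annihilates every homogeneous element of nonzero degree. A nonzero homogeneous element of $N$ of nonzero degree would therefore lie in $\operatorname{soc}B\setminus\mathfrak m_B^2$. Hence $N\subset B_0$.

If $N\ne0$, then $V_B$ has degree-0 part $N/N^2\ne0$, and the last nonzero power of $N$ lies in $\operatorname{soc}B$. This contradicts $\mathfrak p_B\cap\mathfrak g_0=0$. ∎

Thus $B$ is positively graded, and $b*E=0$ exactly when $b\in\operatorname{soc}B$. Let $u$ be the least positive degree occurring in $B$. Nonzero elements of $B_u$ are not in the socle.

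Let $y\in B$ be homogeneous of positive degree at most $W$, and write $y*E=hE$. Lemma 2 and (3) give
$$y^2*Z=h^2Z,\qquad (yZ(y))*E=hZ(h)E\qquad(Z\in\mathfrak g_w,\ w\ne0). \tag{5}$$

**Lemma 4.** *Suppose $u\le W$. There is a graded linear map $\varphi:B_{\le3W}\to S$ with $b*E=\varphi(b)E$. It has the following properties.*

*(a) $\varphi(bb')=\varphi(b)\varphi(b')$ for homogeneous $b,b'$ of total degree at most $3W$, provided their degrees are distinct or both at most $W$.*

*(b) If $y\in B_u$ and $a\in S_\alpha$ with $0<\alpha\le W$, then $\varphi\big((aE)(y)\big)=u\,a\,\varphi(y)$.*

*Proof.* Take $0\ne y\in B_u$ and write $y*E=hE$, so $h\ne0$. Let $b$ have degree $0<w\le3W$ and put $Z=b*E$. Then $(yZ(y))*E=u\,y^2*Z$. By (5), $hZ(h)E=uh^2Z$. This identity has degree at most $5W$, so the lift of $Z$ lies in $KE$, hence in $SE$. This defines $\varphi$.

Part (a) follows from (1) when the degrees are distinct. When they are equal, it follows from Lemma 2 by polarization. For (b), apply (5) to $Z=aE$ to get $\varphi(yZ(y))=uah^2$, and use (a). ∎

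The next two sections prove the central step.

**Proposition 5.** *Under (i) or (ii), we have $u\le W$ and $\varphi(B_j)=S_j$ for all $j\le W$.*

## 4. Proof of Proposition 5 in case (i)

**Step 1: $u\le W$.** Suppose $u>W$. Present $B=S'/I'$ on a minimal set of homogeneous generators, one of which is $y\in B_u$. By (i), $I'$ vanishes in degrees below $6u$.

Regard $X=x_iE$ and $Y=x_i^2E$ as derivations of $B$, and lift them to $S'$. By (4) for $A$, the polynomial $\rho(y^2)(y)$ lies in $I'$. Its degree is $3w_i+3u<6u$, so it is zero. Lemma 1(a), applied to $S'$, gives $X(y)\in yS'_{w_i}=0$. So every $x_iE$ kills $y$.

Let $b$ be $y$ or $y^2$. Put $Z=b*E$, which has degree $w>W$. Fix indices $i,j,l$, not necessarily distinct, and put $(\alpha,\beta,\gamma)=(w_i,w_j,w_l)$. Computing in $B$,
$$[x_iE,[x_jE,Z]]=-\beta\,b*[x_iE,x_jE].$$
Hence $\alpha[x_iE,[x_jE,Z]]+\beta[x_jE,[x_iE,Z]]=0$. Expand this in $A$ using (2), and evaluate at $x_l$. With
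$$p_1=x_jx_lZ(x_i)/\alpha,\qquad p_2=x_ix_lZ(x_j)/\beta,\qquad p_3=x_ix_jZ(x_l)/\gamma,$$
we obtain
$$w\big(w(\alpha+\beta)+2\alpha\beta\big)p_3=\alpha\big(\alpha w+\beta(w+\alpha-\beta)\big)p_1+\beta\big(\beta w+\alpha(w+\beta-\alpha)\big)p_2 .$$
The coefficients on the right are positive, and their sum is $w(\alpha+\beta)^2$. This is smaller than the coefficient on the left, since $w>\alpha,\beta$. The three cyclic permutations of the equation form a strictly diagonally dominant system, so $p_1=p_2=p_3=0$. Thus $\mathfrak m_A^3Z=0$.

As $I\subset\mathfrak m^7$, it follows that $Z(x_l)\in\mathfrak m_A^4$. Also $Z(\mathfrak m_A^4)=0$. Both facts hold for $y*E$ and for $y^2*E$, so these two derivations of $A$ commute. By (1), $y^3*E=0$. So $y^4=0$, contradicting (i).

**Step 2: surjectivity.** Suppose $\alpha\le W$ is minimal with $\varphi(B_\alpha)\ne S_\alpha$, and choose $a\in S_\alpha\setminus\varphi(B_\alpha)$. By minimality and Lemma 4(a), $S_\alpha\cap\mathfrak m^2\subset\varphi(B_\alpha)$. Let $C\subset\mathfrak m/\mathfrak m^2$ be the image of $\varphi(B_1+\dots+B_\alpha)$. Then the class $\bar a$ is not in $C$.

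Take $0\ne y\in B_u$, and put $h=\varphi(y)$, $Z=aE$ and $y'=Z(y)$. By Lemma 4(b), $\varphi(y')=uah\ne0$.

We claim that $y'\notin\mathfrak m_B^2$. Otherwise $\alpha\ge u$, and $y'$ is a sum of products of two elements with degrees in $[u,\alpha]$. We have $u\ge w_1$ because $h\neq0$. If $u>w_1$, minimality would give $\alpha=w_1<u$. So $u=w_1$, and $h$ is a nonzero linear form. Lemma 4(a) now gives $\bar a\bar h\in\operatorname{Sym}^2C$ inside $\mathfrak m^2/\mathfrak m^3$. This forces $\bar a\in C$, a contradiction, and proves the claim.

Having different degrees, $y$ and $y'$ are therefore independent in $V_B$. In $A$ we have $hZ(h)E=uh^2Z$. By (5), $(yy')*E=u\,y^2*Z$. Evaluating at $y'$ gives
$$(u+\alpha)\,y\,y'^2=u\,y^2Z(y').$$
By (i), $\mathfrak m_B^3/\mathfrak m_B^4=\operatorname{Sym}^3V_B$, where this equation is impossible. ∎

## 5. Proof of Proposition 5 in case (ii)

In this section we divide $E$ and all degrees by $w_1$. So $w_1=1$, and degrees are rational numbers. Let $s$ and $\sigma$ be the socle degrees of $A$ and $B$. Since $x_n^6\neq0$ in $A$, we have $s\ge6W\ge6$. Put $x=x_1$ and $e=xE$.

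### The coadjoint representation

Let $R$ be $A$ or $B$, with socle degree $s_R$, and let $\lambda:R\to k$ be the projection to the top degree. As $R$ is Gorenstein, $\lambda$ identifies $R$ with its $k$-dual. Since $\mathfrak g=\operatorname{Hom}_R(\Omega_R,R)$, the pairing
$$\Omega_R\times\mathfrak g\to k,\qquad(\eta,Z)\mapsto\lambda(\eta(Z))$$
is perfect. Multiplication by $r\in R$ on $\Omega_R$ is the transpose of multiplication by $r$ on $\mathfrak g$.

Define $\operatorname{div}_RZ\in R$ by $\lambda(Z(r))=-\lambda(r\operatorname{div}_RZ)$ for all $r$. The Leibniz rule gives
$$\operatorname{div}E=-s_R,\qquad \operatorname{div}(rZ)=r\operatorname{div}Z+Z(r),\qquad \operatorname{div}[Z,Z']=Z(\operatorname{div}Z')-Z'(\operatorname{div}Z).$$
The Lie derivative satisfies $(\mathcal L_Z\eta)(Z')=Z(\eta(Z'))-\eta([Z,Z'])$. So the coadjoint action on $\Omega_R=\mathfrak g^*$ is $Z\cdot\eta=\mathcal L_Z\eta+(\operatorname{div}Z)\eta$. In particular, for homogeneous $r$ and $\eta$,
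$$\begin{aligned}Z\cdot dr&=d(Z(r))+(\operatorname{div}Z)\,dr,\\ (rE)\cdot\eta&=(\deg\eta+\deg r-s_R)\,r\eta+\eta(E)\,dr.\end{aligned} \tag{6}$$

We obtain an isomorphism of $\mathfrak g$-modules $\theta:\Omega_A\to\Omega_B$ that raises degrees by $\sigma-s$. Comparing lowest degrees gives $\sigma-s=u-1$. We will use two elementary facts:

- $\Omega_A$ agrees with $\Omega_S$ in degrees at most $6W$.
- In degrees below $2u$, the maps $d:\mathfrak m_B\to\Omega_B$ and $\mathfrak m_B\to V_B$ are bijective.

If $u>1$, then $\operatorname{div}_Be\in B_1=0$, and so $e\cdot db=d(e(b))$ for all $b\in B$.

### Step 1: $u\le W$

Let $v_j=x^jdx\in\Omega_A$. By (6), $e\cdot v_0=(3-s)v_1$ and $e\cdot v_1=(4-s)v_2$. For $Z\in\mathfrak g_z$ put $Z'=[e,Z]$ and $Z''=[e,Z']$. We claim that
$$Z''\cdot v_0-2z\,Z'\cdot v_1+z(z-1)\,Z\cdot v_2=0. \tag{7}$$
With $(p,q)=(Z(x),\operatorname{div}_AZ)$ we have $Z\cdot v_j=d(x^jp)+qx^jdx$. The corresponding pairs for $Z'$ and $Z''$ are
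$$\big((z-1)xp,\ \ zxq+(s-1)p\big),\qquad\big(z(z-1)x^2p,\ \ z(z+1)x^2q+2z(s-1)xp\big).$$
Substituting them proves (7).

Suppose $u>W$. Write $\theta(v_0)=dy_0$ with $y_0\in B_u$. Then $\theta(v_j)=dy_j$ for $j=1,2$, where $y_1=e(y_0)/(3-s)$ and $y_2=e(y_1)/(4-s)$.

Let $b\in\mathfrak m_B$ be homogeneous of degree $z\ne\sigma$, and take $Z=(b*E)/(z-\sigma)$. The $B$-divergences of $Z,Z',Z''$ are $b,e(b),e^2(b)$. Apply $\theta$ to (7), take the exterior derivative using (6), and reduce modulo $\mathfrak m_B$. The result is
$$e^2(b)\wedge y_0-2z\,e(b)\wedge y_1+z(z-1)\,b\wedge y_2=0\quad\text{in }\Lambda^2V_B. \tag{8}$$

*Suppose $n\ge2$.* The four forms
$$dx,\qquad x\,dx,\qquad dx_2,\qquad e\cdot dx_2=(w_2+1-s)x\,dx_2+w_2x_2\,dx$$
are linearly independent. Their images under $\theta$ have degree at most $u+w_2<2u$. Write $\theta(dx_2)=db$, with $b$ of degree $w_2+u-1<\sigma$. Then $y_0,y_1,b,e(b)$ are independent in $V_B$. But modulo $y_0$ and $b$, identity (8) says $e(b)\wedge y_1=0$, a contradiction.

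*Suppose $n=1$.* Then $\mathfrak g$ has basis $x^jE$ for $0\le j<s$. Every homogeneous component of $\Omega_B\cong\mathfrak g^*$ has dimension at most one. Since $y_0*E\ne0$, the number $u$ is an integer, and $u\geq2$. So $y_0,y_1$ are independent in $V_B$.

- Let $u=2$. The form $y_0\,dy_1$ is not closed, so the closed form $d(y_0y_1)$ of the same degree is zero. Contracting with $E$ gives $y_0y_1=0$. Thus $y_0*E$ and $y_1*E$ commute. They are nonzero multiples of $x^2E$ and $x^3E$, so $x^5E=0$. This contradicts $s\ge6$.
- Let $u\ge3$. Then $y_0,y_2$ are independent in $V_B$. With $b=y_0$, identity (8) gives $u(u-1)=(s-3)(s-4)$, so $u=s-3$. Hence $\sigma=2u+2<3u$ and $\mathfrak m_B^3=0$. So $B$ has a derivation acting by $2$ on $\mathfrak m_B^2$ and by $1$ on a graded complement of $\mathfrak m_B^2$ in $\mathfrak m_B$. It has degree 0. It is not proportional to $E$, because $y_0$ and $y_1$ have different degrees. This contradicts $\dim\mathfrak g_0=1$.

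So $u\le W$, and $\varphi$ is defined. As $\varphi(B_u)\neq0$, we have $u\ge1$. Therefore $\sigma\ge s>3W$, and $\varphi$ is injective.

### Step 2: $u=1$

Suppose $u>1$. Write $\theta(dx)=dy$ with $y\in B_u$, and put $h=\varphi(y)$. Transposing (5) on $\mathfrak g_{s-1-2u}$, where $s-1-2u>0$, gives $\theta(h^2dx)=y^2dy$. By (6),
$$(h^2E)\cdot dx=(1+2u-s)h^2dx+2xh\,dh,\qquad (y^2*E)\cdot dy=(5u-\sigma)y^2dy .$$
Since $h^2E=y^2*E$, the form $xh\,dh$ is a scalar multiple of $h^2dx$ in $\Omega_S$. Hence $h\in k[x]$.

Put $y'=e(y)$. It has degree $u+1<2u$, and Lemma 4 gives $\varphi(yy')=uxh^2\ne0$. So $y,y'$ are independent in $V_B$, and $yy'\ne0$.

The forms $e\cdot((hE)\cdot dx)$ and $(hE)\cdot(e\cdot dx)$ lie in $k[x]dx$ and have the same degree. So they are linearly dependent. The image of the first under $\theta$ is $(3u-\sigma)\,d(yy')$, which is closed and nonzero. The image of the second is $(y*E)\cdot dy'$, whose exterior derivative is $(u-\sigma)\,dy\wedge dy'\ne0$. These images are independent, a contradiction.

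### Step 3: surjectivity

Now $\theta$ preserves degrees. Suppose $\alpha\le W$ is minimal with $\varphi(B_\alpha)\ne S_\alpha$. The map $\varphi$ is injective and multiplicative in degrees at most $\alpha$, and bijective in degrees below $\alpha$. So $V_B$ has the same dimension as $V_A$ in each degree below $\alpha$, and smaller dimension in degree $\alpha$. Hence
$$\dim(\Omega_B)_\alpha\le\dim(B\otimes V_B)_\alpha<\dim(S\otimes V_A)_\alpha=\dim(\Omega_A)_\alpha,$$
a contradiction. ∎

## 6. Proof of Theorem B

By Proposition 5 there are $y_i\in B_{w_i}$ with $y_i*E=x_iE$. They are independent in $V_B$ by Lemma 4(a). Define $\pi:S\to B$ by $x_i\mapsto y_i$. Then
$$\pi(p)*E=pE\qquad\text{for all }p\in S. \tag{9}$$
Indeed, Lemma 4(a) gives this for monomials with at most two factors. Any longer monomial can be written $x_ip'$ with $\deg p'>w_i$, so (9) follows from (1) by induction.

### Surjectivity of $\pi$ and comparison of socles

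We first make an observation. Let $R$ be a graded local algebra generated by elements $r_i$ of degrees $w_i\le W$, and let $Z$ be a derivation of degree $w>W$. Then
$$Z\in\mathfrak p_R\iff[r_iE,Z]=0\ \text{ for all } i. \tag{10}$$
The implication $\Rightarrow$ follows from (1). Conversely, (1) gives $w\,r_iZ(r_j)=w_j\,r_jZ(r_i)$. Applying this twice gives $(w^2-w_iw_j)\,r_iZ(r_j)=0$, so $Z\in\mathfrak p_R$.

Let $0\ne Z\in\mathfrak p_B$ have degree $w$. By Proposition 3, $w\ne0$. By (5), $x_1^2Z=y_1^2*Z=0$, so (H) forces $w>W$. Since $Z$ commutes with each $y_i*E=x_iE$, (10) gives
$$\mathfrak p_B\subset\mathfrak p_A.$$

In case (ii), this inclusion shows $\dim V_B\le n$. So $\pi$ is surjective.

In case (i), let $b\in\mathfrak m_B$ be homogeneous and put $Z=b*E$. By (5) and (9),
$$w_1(y_1^2b)*E=x_1Z(x_1)E\in\pi(S)*E.$$
Thus $y_1^2b\in\pi(S)+\operatorname{soc}B$, and $y_1^3b\in\pi(S)$. By (i), the elements $y_1,\dots,y_n,b$ cannot be part of a minimal generating set. So again $\pi$ is surjective.

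Write $B=S/I'$, where $I'=\ker\pi$. By (9), the ideals $(I:\mathfrak m)$ and $(I':\mathfrak m)$ both equal $J=\{p\in S:pE=0\text{ in }\mathfrak g\}$. Therefore
$$A/\operatorname{soc}A=S/J=B/\operatorname{soc}B.$$
By (H), $\operatorname{soc}A$ lies in degrees above $5W$, so $\mathfrak p_A$ lies in degrees above $4W$. Applying (10) to $B$ now gives $\mathfrak p_A\subset\mathfrak p_B$. Hence
$$V_A^*\otimes\operatorname{soc}A=\mathfrak p_A=\mathfrak p_B=V_B^*\otimes\operatorname{soc}B. \tag{11}$$
Since $V_A\cong V_B$ as graded spaces, the two socles have the same Hilbert series. In particular $\dim A=\dim B$.

### Monomial algebras

Suppose $I$ is monomial, and let $\mathfrak t\subset\mathfrak g_0$ be the span of the $x_i\partial_i$. For $H\in\mathfrak t$,
$$H(y_j)*E=[H,y_j*E]=[H,x_jE]=\pi(H(x_j))*E.$$
The socle of $B$ vanishes in degree $w_j$, so $H(y_j)=\pi(H(x_j))$. Thus $\pi$ is $\mathfrak t$-equivariant, and $I'$ is monomial.

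Take $\mathfrak t$-characters in (11) and cancel the common character of $V_A^*$ and $V_B^*$. We find that $J/I$ and $J/I'$ have the same monomials as bases. So $I=I'$.

### Level algebras

Suppose $\operatorname{soc}A$ lies in degree $s$. Then so does $\operatorname{soc}B$, and $I_j=J_j=I'_j$ for $j\ne s$. Since $\dim A=\dim B$, it suffices to show $I_s\subset I'_s$.

Let $Z\in\mathfrak g_w$ with $w>0$, and let $\tilde Z$ be a homogeneous lift to $S$ of its action on $A$. For $p\in S$ put
$$\varepsilon(p)=Z(\pi(p))-\pi(\tilde Z(p))\in B,\qquad\Delta(p)=\pi(p)*Z-pZ\in\mathfrak g .$$
We regard $B$ as an $S$-module through $\pi$, so that $\varepsilon:S\to B$ is a derivation. Write (1) and (2) in both module structures and subtract, using (9). For $a,b\in S$ of degrees $\alpha,\beta$ we get
$$w\Delta(p)=\varepsilon(p)*E,\qquad w(w+\beta)\Delta(ab)=\big(w\,b\,\varepsilon(a)+(w+\beta-\alpha)\,a\,\varepsilon(b)\big)*E.$$
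Eliminating $\Delta(ab)$ gives $E(b)\varepsilon(a)+E(a)\varepsilon(b)\in\operatorname{soc}B$.

Modulo the socle, $E(a)E(b)\varepsilon(c)$ is therefore symmetric in $a,b$ and antisymmetric in $b,c$, and hence zero. So $\mathfrak m_B^2\varepsilon(S)\subset\operatorname{soc}B$. Consequently
$$\mathfrak m_B^3\,\varepsilon(S)=0,\qquad\Delta(q)=0\ \text{ for } q\in\mathfrak m^3. \tag{12}$$

Let $r\in I_s$. Write $r=\sum_l q_lp_l$, where each $q_l$ is a product of three variables and $p_l$ is homogeneous of degree at least $s-3W$. The derivation $Z_l=p_l\partial_1$ has degree at least $s-4W>0$. By (H) it maps $I$ into $S_{>s}\subset I$, so it defines an element of $\mathfrak g$. By (12),
$$\sum_l\pi(q_l)*Z_l=\sum_lq_lZ_l=r\partial_1=0\quad\text{in }\mathfrak g.$$
Evaluate the left side at $y_1$ and use (12) again. This gives $\sum_l\pi(q_l)\pi(p_l)=0$, so $r\in I'$. Theorem B is proved. ∎

## 7. Proof of Theorem A, and sharpness

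We use the following theorem of Xu and Yau [XY]. If the moduli algebra of an isolated hypersurface singularity has a nonnegative grading with degree-0 part $\mathbb C$, then the singularity is quasi-homogeneous.

Choose integer weights for $f$, and let $d$ be its weighted degree. By Euler's relation, $T(f)=S/(\partial_1f,\dots,\partial_nf)$. The partial derivatives do not all vanish on the $x_n$-axis, so $f$ contains a monomial $x_n^ax_j$, possibly with $j=n$. Since the multiplicity is at least 8, we have $a\ge7$, and so $d>7W$. Each $\partial_if$ has degree $d-w_i>6W$. Thus $A=T(f)$ is a complete intersection satisfying (H).

Put $B=T(g)$. By Proposition 3, $B$ is positively graded. By the Xu–Yau theorem, $g$ defines a quasi-homogeneous singularity. So $B$ is a complete intersection, and hence Gorenstein. Theorem B(ii) gives $T(g)\cong T(f)$.

Comparing embedding dimensions gives $N\ge n$. Adding squares of new variables does not change the moduli algebra. By the Mather–Yau theorem, $g$ is contact equivalent to $f+x_{n+1}^2+\dots+x_N^2$.

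**Sharpness.** We use the exceptional pair $A_6,D_5$ of [EK]. Let
$$A=k[x]/(x^6),\qquad B=k[y,z]/(yz,\ z^2-y^3).$$
Over $\mathbb C$ these are the moduli algebras of $x^7$ and $yz^2-y^4/4$. Give $x,y,z$ degrees $1,2,3$. Each Lie algebra of derivations has a basis $E,e_1,\dots,e_4$ with $\deg e_i=i$:

| | $e_1$ | $e_2$ | $e_3$ | $e_4$ |
|---|---|---|---|---|
| $A$ | $x^2\partial_x$ | $x^3\partial_x$ | $x^4\partial_x$ | $2x^5\partial_x$ |
| $B$ | $z\partial_y-y^2\partial_z$ | $y^2\partial_y$ | $2y^3\partial_z$ | $-2y^3\partial_y$ |

In both cases the only nonzero brackets $[e_i,e_j]$ with $i<j$ are $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$. So $\operatorname{Der}A\cong\operatorname{Der}B$, although $A\not\cong B$. Theorem A therefore fails for multiplicity 7. ∎

The same pair shows that (H) cannot be weakened to $j<6W$ in Theorem B(ii).

It also answers the unrestricted question of [DL] in the negative. In either algebra, an automorphism acting trivially on the derivations fixes $E$, so it is graded. It also fixes $rE$ for each generator $r$, so it moves $r$ by a socle element of the same degree, which must be zero. Thus both adjoint representations are faithful. Both groups $\operatorname{Aut}^0$ are then isomorphic to the connected subgroup of $\mathrm{GL}(\mathfrak g)$ with Lie algebra $\operatorname{ad}\mathfrak g$. So the monomial algebra $k[x]/(x^6)$ is not determined by $\operatorname{Aut}^0$ among all local algebras.
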